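# Majority 3-colouring of arbitrary digraphs up to a square-root error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreutzer, Oum, Seymour, van der Zypen and Wood conjectured that every digraph has a 3-colouring in which each vertex $v$ shares its colour with at most $d^+(v)/2$ out-neighbours. Anastos, Lamaison, Steiner and Szabó proved this for several sparse classes. For arbitrary digraphs, the best known bound was $2d^+(v)/3$. We prove the bound $d^+(v)/2+23\sqrt{d^+(v)}$ for every digraph, also for list colourings. The coefficient $1/2$ is optimal. We also prove the conjecture exactly for out-degree six, and lower the best known bound on the fractional majority chromatic number from $523/140$ to $7/2$.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Opposite arcs are allowed. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhoods of $v$, and put $d(v)=|N^+(v)|$.

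A *majority colouring* is a vertex colouring in which every vertex $v$ has at most $d(v)/2$ out-neighbours of its own colour. A digraph is *majority 3-choosable* if it has such a colouring from any lists of size three.

A vertex set $S$ is *stable* if $|N^+(v)\cap S|\le d(v)/2$ for all $v\in S$. The *fractional majority chromatic number* $\chi^*_{\rm maj}(D)$ is the least total weight of a nonnegative weighting of the stable sets that covers each vertex with weight at least one.

Kreutzer et al. [9] proved that four colours always suffice for a majority colouring, and conjectured that three do.

### Previously known results

**Arbitrary digraphs.** Anholcer, Bosek and Grytczuk [3] showed that lists of size three allow a colouring in which each $v$ has at most $2d(v)/3$ out-neighbours of its own colour. Girão, Kittipassorn and Popielarz [5], and independently Knox and Šámal [8], obtained $2d(v)/m$ for lists of size $m$. It is conjectured in [5] that $2k-1$ colours suffice for the bound $d(v)/k$.

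**Restricted classes.** Anastos, Lamaison, Steiner and Szabó [1] proved the 3-colour conjecture for digraphs of chromatic number at most 6 or dichromatic number at most 3. They also proved majority 3-choosability when every vertex has out-degree at most 4 or in-degree at most 2.

The probabilistic results of [9] require either minimum out-degree of order $\log|V|$, or large minimum out-degree together with a bound on the in-degrees. Between them, [1] and [9] leave $r$-regular digraphs open for $5\le r\le143$. See [2] for random digraphs and [4] for a recent account of other special classes.

**Fractional colourings.** The bound $\chi^*_{\rm maj}(D)\le3.9602$ of [1] was improved to $523/140\approx3.736$ by Ben-Ameur and Maddaloni [4].

### New results

Our main theorem removes all structural hypotheses, at the cost of a lower-order term. It proves the conjectures of [9] and [5] asymptotically.

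**Theorem 1.** *Let $D$ be any digraph, with a list of three colours at each vertex. There is a colouring from these lists in which every vertex $v$ has at most*
$$\frac{d(v)}2+23\sqrt{d(v)}$$
*out-neighbours of its own colour. More generally, for every $k\ge2$, lists of size $2k-1$ give the bound $d(v)/k+46\sqrt{d(v)}$.*

Thus, with three colours, the fraction $2/3$ drops to $1/2+\varepsilon$ at every vertex of out-degree at least $(23/\varepsilon)^2$. This holds whatever the in-degrees, the other out-degrees and the number of vertices. Proposition 6 shows that $1/2$ cannot be lowered, even when all out-degrees are large.

The other two theorems strengthen the degree theorem and the fractional theorem of [1], with no error term.

**Theorem 2.** *Suppose every vertex of $D$ has out-degree in $\{0,1,2,3,4,6\}$ or in-degree at most 2. Then $D$ is majority 3-choosable. In particular, every 6-regular digraph is majority 3-choosable.*

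**Theorem 3.** *Every digraph satisfies $\chi^*_{\rm maj}(D)\le7/2$.*

We do not prove the exact conjecture in general, and the case of out-degree five remains open. The three-colour bound of Theorem 1 improves on $2d(v)/3$ when $d(v)>138^2$.

## 2. Proof of Theorem 1

We use the recent resolution of the Komlós conjecture.

**Theorem A** (Guo, Fang and Lu [6, Theorem 1.1]). *Let $K=3\sqrt{2\pi}$. For any vectors $z_1,\dots,z_n\in\mathbb R^m$ of Euclidean norm at most 1, there are signs $\varepsilon_i\in\{-1,1\}$ with $\|\sum_i\varepsilon_iz_i\|_\infty\le K$.*

Karingula and Lovett [7] give a short elementary proof with constant 36. The remark after the proof of Theorem 1 shows that the $1/2+\varepsilon$ consequence, with a different degree threshold, does not depend on Theorem A.

The first lemma uses the halving argument of Lovász, Spencer and Vesztergombi [10].

**Lemma 4.** *For each $w$ in a finite set $W$, let $y_{w,1},\dots,y_{w,k}\in\mathbb R^m$ have pairwise Euclidean distances at most $r$, and let $\bar y_w$ be their average. There are indices $c(w)$ such that*
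$$\Big\|\sum_{w\in W}\big(y_{w,c(w)}-\bar y_w\big)\Big\|_\infty\le K_k\,r,$$
*where $K_2=K/2$ and $K_k=K$ for $k>2$.*

*Proof.* Suppose that for each $w$ we have a sequence of $2^t$ vectors taken from $y_{w,1},\dots,y_{w,k}$, with repetitions allowed. Split each sequence into pairs. Apply Theorem A to the differences of all these pairs, over all $w$, and keep from each pair the member indicated by its sign. Every sequence is halved, and the sum over $w$ of the sequence averages changes by at most $2^{-t}Kr$ in the maximum norm.

After $t$ such steps, one vector remains for each $w$, and the total change is at most $(1-2^{-t})Kr$.

For $k=2$, take $t=1$. For general $k$, choose sequences whose averages tend to $\bar y_w$ as $t\to\infty$. Some outcome $c$ occurs for infinitely many $t$, and it satisfies the bound. ∎

Unbounded in-degrees prevent a direct application of Lemma 4. We deal with them by splitting the vertices into levels. Weighting vertices by a Perron vector is the idea behind [5, 8]. Here an approximate Perron vector determines the levels.

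**Lemma 5.** *Every digraph has a function $\ell:V\to\mathbb Z$ such that, for every vertex $w$,*
$$\sum_{v\in N^-(w)}\frac{4^{\ell(w)-\ell(v)}}{d(v)}\le\frac92. \tag{1}$$

*Proof.* Put $M_{vw}=1/d(v)$ if $vw$ is an arc, and $M_{vw}=0$ otherwise. The row sums of $M$ are at most 1, so the row vector
$$\pi=\sum_{n\ge0}(8/9)^n\,\mathbf 1M^n$$
is finite and positive. It satisfies $\pi M=\frac98(\pi-\mathbf 1)\le\frac98\pi$.

Define $\ell(v)$ by $4^{-\ell(v)}\le\pi(v)<4^{1-\ell(v)}$. Then $4^{\ell(w)-\ell(v)}\le4\pi(v)/\pi(w)$. Hence the left side of (1) is at most $4(\pi M)(w)/\pi(w)\le9/2$. ∎

*Proof of Theorem 1.* Let the lists $L(v)$ have size $2k-1$. Take $\ell$ from Lemma 5 and colour the levels $V_j=\ell^{-1}(j)$ in increasing order of $j$.

Suppose the levels before $V_j$ are coloured. For $w\in V_j$, let $b(w)$ be the number of its out-neighbours in those levels. At most $k-1$ colours appear on more than $b(w)/k$ of these out-neighbours. So we may choose a set $L'(w)\subseteq L(w)$ of $k$ colours, each appearing on at most $b(w)/k$ of them.

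Introduce a coordinate $(v,\alpha)$ for every vertex $v$ with $d(v)>0$ and every colour $\alpha$ occurring in a list. For $w\in V_j$ and $\alpha\in L'(w)$, put
$$y_{w,\alpha}=\sum_{v\in N^-(w)}\frac{2^{\,j-\ell(v)}}{\sqrt{d(v)}}\;e_{(v,\alpha)},$$
where $e_{(v,\alpha)}$ is the corresponding unit vector.

By (1), $\|y_{w,\alpha}\|_2^2\le9/2$. For fixed $w$, these vectors have disjoint supports, so their pairwise distances are at most 3. Lemma 4 gives colours $c(w)\in L'(w)$ for all $w\in V_j$. Reading its conclusion in coordinate $(v,\alpha)$, we obtain
$$\big|\{w\in N^+(v)\cap V_j:c(w)=\alpha\}\big|\le\frac{|N^+(v)\cap V_j|}{k}+3K_k\,2^{\ell(v)-j}\sqrt{d(v)}. \tag{2}$$

When all levels are coloured, fix a vertex $v$ with $d(v)>0$. Since $c(v)\in L'(v)$, at most $b(v)/k$ of its out-neighbours in earlier levels have colour $c(v)$. For the other out-neighbours, sum (2) with $\alpha=c(v)$ over all $j\ge\ell(v)$. In total, at most
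$$\frac{d(v)}k+6K_k\sqrt{d(v)}$$
out-neighbours have colour $c(v)$. Finally, $6K_2=3K<23$ and $6K<46$. ∎

**Remark (a version without Theorem A).** Fix $k$ and $\varepsilon>0$, and let $d_0$ be sufficiently large. The Lovász Local Lemma gives the bound $(1/k+\varepsilon)d(v)$ at all vertices with $d(v)\ge d_0$, as follows.

Colour the vertices $w\in V_j$ independently and uniformly from the lists $L'(w)$. Consider each $v$ with $\ell(v)\le j$, $d(v)\ge d_0$ and $m_v:=|N^+(v)\cap V_j|\ge1$. Let $B_v$ be the event that some colour of $L(v)$ appears on more than $(1/k+\varepsilon/2)m_v+\sqrt{d(v)}$ of these $m_v$ vertices. Hoeffding's inequality gives
$$\Pr(B_v)\le2k\exp\big(-\varepsilon^2m_v/2-2\varepsilon\sqrt{d(v)}\big).$$

Put $x_v=d(v)^{-2}$. By (1), the events $B_u$ sharing a variable with $B_v$ satisfy $\sum x_u\le9m_v/(2d_0)$. Therefore
$$x_v\prod_u(1-x_u)\ge x_ve^{-9m_v/d_0}\ge\Pr(B_v),$$
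and all the events can be avoided. Again by (1), $N^+(v)$ meets only $O(\log d(v))$ levels with $j\ge\ell(v)$. Summing over these levels proves the claim.

**Proposition 6.** *For every $r\ge1$ there is a digraph with all out-degrees equal to $2r$ such that, in every 3-colouring, some vertex has at least $r$ out-neighbours of its own colour.*

*Proof.* Thomassen [12] proved that there are digraphs of arbitrarily large minimum out-degree with no even directed cycle. By deleting arcs, obtain such a digraph $T$ with all out-degrees equal to $r$. In every 2-colouring of $T$, some vertex has the same colour as all its out-neighbours. Otherwise, following bichromatic arcs would produce an even directed cycle.

Take a set $X$ of $3r$ vertices, and give each of them $2r$ out-neighbours in $X$. For every $r$-set $Y\subseteq X$, add a copy $T_Y$ of $T$ and all arcs from $T_Y$ to $Y$.

In any 3-colouring, some $Y$ is monochromatic. If its colour appears on a vertex of $T_Y$, that vertex has the required property. Otherwise $T_Y$ is 2-coloured, and the first paragraph applies. ∎

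## 3. Proof of Theorem 2

We use two known results.

**Theorem B** (Anastos et al. [1]). *Give every vertex of a digraph a list of two colours. If no odd directed cycle has the same list at all its vertices, then there is a majority colouring from these lists.*

For the second, place a token on every vertex of a graph except one, called the *hole*. A move slides a token along an edge into the hole.

**Theorem C** (Wilson [13]). *Let $B$ be a 2-connected simple graph that is not a cycle, and let $v\in V(B)$. The sequences of moves that start and end with the hole at $v$ induce a group of permutations of $V(B)\setminus\{v\}$. This is the alternating group if $B$ is bipartite. Otherwise it is the symmetric group, except for one graph on seven vertices, where it is $\mathrm{PGL}_2(5)$ acting on the projective line.*

A bipartite such graph has at least five vertices, so the group is 2-transitive in every case. Moving an uncoloured vertex is a standard device in Brooks-type proofs; see, for example, [11].

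### Labellings

Fix lists $L(v)$ of size three. A *label* for $v$ is one of the three 2-subsets of $L(v)$. Put $f(v)=2$ if $d(v)$ is even and $f(v)=1$ otherwise. Degrees always refer to $D$.

Call a labelling of $U\subseteq V$ *good* if one can delete from $D[U]$ at most $f(v)-1$ arcs leaving each $v$ so that no odd directed cycle with constant label remains.

It suffices to find a good labelling of $V$. Indeed, Theorem B then gives a majority colouring after the deletions. If a vertex of out-degree $2s$ lost an arc, at most $s-1$ of its remaining out-neighbours share its colour. Restoring the arc raises this number to at most $s$.

Restrictions of good labellings are good. A good labelling stays good when a new vertex $v$ receives a label $\alpha$, provided that either

- fewer than $f(v)$ out-neighbours of $v$ have label $\alpha$, since the arcs to them can be deleted; or
- no in-neighbour of $v$ has label $\alpha$.

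Suppose the theorem fails, and let $U$ be a minimal set with no good labelling. Directed cycles lie within strong components, so $D[U]$ is strongly connected.

For each $v\in U$, the set $U\setminus\{v\}$ has a good labelling, and none of these extends to $v$. The second extension rule shows that $v$ has in-degree at least 3. By hypothesis, $d(v)\in\{0,1,2,3,4,6\}$, so $d(v)\le3f(v)$. The first rule now gives the following.

> **(∗)** In every good labelling of $U\setminus\{v\}$, each of the three labels for $v$ appears on exactly $f(v)$ out-neighbours of $v$. These are all the out-neighbours of $v$.

In particular, $d(v)=3f(v)\in\{3,6\}$.

### Sliding labels

Consider a good labelling of $U\setminus\{v\}$, and regard $v$ as the hole. By (∗) and the first extension rule, sliding the label of any out-neighbour onto $v$ gives another good labelling. So the hole can move forwards along any arc.

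It can also move backwards. Suppose the hole is at $u$ and $vu$ is an arc of $D[U]$. This arc lies on a directed cycle, say of length $t$. Moving the hole $t-1$ times round the cycle restores the original labelling. Stopping one step early gives exactly the result of sliding the label of $v$ onto $u$.

Thus every move in the underlying simple graph $G$ of $D[U]$ preserves goodness.

Let $B$ be an end-block of $G$, or $G$ itself if it has no cutvertex. Since $G$ has minimum degree at least 3, $B$ is 2-connected and is not a cycle. Let $v\in V(B)$ not be a cutvertex of $G$. Put $\Omega=V(B)\setminus\{v\}$, $n=|\Omega|$ and $N=N^+(v)\subseteq\Omega$.

Fix a good labelling with the hole at $v$, and a label $\alpha$ for $v$. Let $A$ be the set of vertices of $\Omega$ labelled $\alpha$. By (∗), $0<|A|<n$, and $|\gamma(A)\cap N|=f(v)$ for every $\gamma$ in the group of Theorem C.

Choose $\gamma$ uniformly at random. By 2-transitivity, $|\gamma(A)\cap N|$ has the same first two moments as for a uniformly random permutation of $\Omega$. Its variance is therefore
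$$\frac{|A|\,|N|\,(n-|A|)(n-|N|)}{n^2(n-1)}.$$
This must be zero, so $N=\Omega$.

Hence every vertex of $B$ that is not a cutvertex of $G$ has an arc to every other vertex of $B$. All these vertices have the same out-degree, and thus the same value of $f$.

The block $B$ contains at most one cutvertex. Choose a label $\beta$ for $v$ that does not appear on it, and give $v$ the label $\beta$. The vertices of $B$ labelled $\beta$ form a set $Q$ of size $f(v)+1$. No arc joins $Q$ to another vertex labelled $\beta$.

If $|Q|=2$, then $Q$ contains no odd cycle. If $Q=\{a,b,c\}$, then $f=2$ on $Q$. Deleting the arcs $ac$ and $bc$, in place of any previous deletions of arcs leaving vertices of $Q$, leaves no odd directed cycle in $Q$. In both cases we have a good labelling of $U$, a contradiction. ∎

## 4. Proof of Theorem 3

We construct a random stable set $S$ with $\Pr(v\in S)\ge2/7$ for every vertex $v$. Giving each stable set $T$ the weight $\frac72\Pr(S=T)$ then proves the theorem.

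We may assume that all out-degrees are odd. To arrange this, delete one outgoing arc at each vertex of positive even out-degree, and give each sink an arc into a new directed 2-cycle. A stable set of the new digraph restricts to a stable set of the original one.

Call a vertex $u$ *unary* if $d(u)=1$, and in that case write $h(u)$ for its out-neighbour.

### The construction

1. Choose $X\subseteq V$ uniformly at random. Call a vertex *heavy* if more than half of its out-neighbours lie in $X$.
2. Delete the heavy vertices of $X$ independently. The deletion probability is $3/7$ for a unary vertex whose out-neighbour is not unary, and $1/2$ for every other heavy vertex. Call the remaining set $Y$.
3. The directed cycles consisting of unary vertices of $Y$ are disjoint. Delete a uniformly random vertex from each. Then process the remaining unary vertices, with $h(u)$ before $u$ whenever both are among them. Delete $u$ if $h(u)$ is still present. Call the remaining set $Z$.
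4. Let $S$ consist of the vertices of $Z$ with at most half of their out-neighbours in $Z$.

The set $S$ is stable and contains every unary vertex of $Z$. A non-unary vertex lies in $Z$ if and only if it lies in $Y$.

Sampling followed by steps 3 and 4 is the scheme of [1]. The new ingredients are the partial deletion in step 2 and its analysis through Lemma 7.

### Unary vertices

Let $u$ be unary. Put $u_1=h(u)$, and $u_{i+1}=h(u_i)$ whenever $u_i$ is unary. With probability $1/4$ we have $u\in X$ and $u_1\notin X$, and then $u\in S$. It remains to show that
$$\Pr(u\in Z,\ u_1\in X)\ge1/28. \tag{3}$$

Suppose $u_1$ is not unary. Given $u,u_1\in X$, the vertex $u_1$ is heavy with probability at least $1/2$. If step 2 deletes $u_1$ and keeps $u$, then $u\in Z$. So the probability in (3) is at least $\frac14\cdot\frac12\cdot\frac12\cdot\frac47=\frac1{28}$.

If $u_1$ is unary and $u_2=u$, then the event that $u,u_1\in X$ and step 2 deletes $u_1$ but keeps $u$ has probability $1/16$. This also proves (3).

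In the remaining cases, $u_1$ is unary and $u,u_1,u_2$ are distinct. The event $E=\{u\in Y,\ u_1,u_2\in X\}$ has probability $1/16$, so it suffices to prove $\Pr(u\in Z\mid E)\ge4/7$. Condition on $E$.

- *Suppose $u_2$ is not unary.* Then $u\in Z$ unless step 2 keeps $u_1$ and deletes $u_2$. So $u\in Z$ with probability at least $1-\frac47\cdot\frac12=\frac57$.
- *Suppose $u_2$ is unary and $u_3\notin\{u,u_1\}$.* If $u_1\notin Y$, then $u\in Z$. If $u_1\in Y$ and $u_3\notin X$, then $u_2\in Z$, $u_1\notin Z$ and $u\in Z$. These events have total probability $\frac12+\frac14$.
- *Suppose $u_2$ is unary and $u_3\in\{u,u_1\}$.* Then $u_1,u_2$ lie on a cycle of two or three unary vertices. We have $u\in Z$ if $u_1\notin Y$. We also have $u\in Z$ if $u_1,u_2\in Y$ and step 3 selects $u_1$ from that cycle. The total probability is at least $\frac12+\frac14\cdot\frac13=\frac7{12}$.

All three values exceed $4/7$. Hence $\Pr(u\in S)\ge2/7$.

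### Other vertices

Let $d(v)=2k-1$ with $k\ge2$, and put $J=|N^+(v)\cap X|$. With probability $1/4$ we have $v\in X$ and $J<k$, and then $v\in S$. For $0\le i\le k-1$, define
$$E_i=\{v\in Y,\ J=k+i\},\qquad p_i=\binom{2k-1}{k+i}2^{1-2k},\qquad r_i=\Pr(v\in S\mid E_i).$$
Then $\Pr(E_i)=p_i/4$, so it suffices to prove
$$\sum_ip_ir_i\ge\frac17. \tag{4}$$

Given $E_i$, we have $v\in S$ exactly when at least $i+1$ vertices of $N^+(v)\cap X$ lie outside $Z$. Let $H$ be the number of heavy vertices in $N^+(v)\cap X$.

**Lemma 7.** $\mathbb E[H\mid E_i]\ge(k+i)/2$.

*Proof.* Given $E_i$, the set $X$ is uniform subject to $v\in X$ and $J=k+i$. Fix $u\in N^+(v)$ and condition also on $u\in X$. It suffices to show that $u$ is heavy with probability at least $1/2$.

The set $X\cap(N^+(v)\setminus\{u\})$ is a uniform $(k+i-1)$-subset of a $(2k-2)$-set. Remove $i$ uniformly chosen members of this subset from $X$, and also remove $u$ and $v$. Call the result $X'$.

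Then $X'$ contains a uniformly random half of $N^+(v)\setminus\{u\}$. Independently, it contains each vertex outside $N^+(v)\cup\{v\}$ with probability $1/2$. So $X'$ has the same distribution as its complement $X''$ in $V\setminus\{u,v\}$.

The sets $X'\cup\{v\}$ and $X''\cup\{v\}$ cover $N^+(u)$, which has odd size. At least one of them therefore contains more than half of $N^+(u)$. By symmetry, $X'\cup\{v\}$ does so with probability at least $1/2$, and this set is contained in $X$. ∎

**The case $k=2$.** Fix $X$ and condition on $v\in Y$. We claim that a heavy vertex of $N^+(v)\cap X$ lies in $Z$ with probability at most $1/2$, and that two such vertices both lie in $Z$ with probability at most $1/4$.

This is immediate when the deletion probabilities involved are $1/2$. If one of the vertices, say $u$, has deletion probability $3/7$, then $u\in Z$ also requires step 2 to delete the non-unary vertex $h(u)\in X$. The two probabilities are then at most $\frac47\cdot\frac12$ and $(\frac47)^2\cdot\frac12$. This proves the claim.

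Given $X$ and $E_0$, it follows that $v\in S$ with probability at least $3H/8$. Given $X$ and $E_1$, step 2 alone gives probability at least $\frac9{49}(H-1)$, as one checks for $H=0,1,2,3$. Lemma 7 yields $r_0\ge3/8$ and $r_1\ge9/98$. Thus
$$p_0r_0+p_1r_1\ge\frac9{64}+\frac9{784}>\frac17.$$

**A bound for $k\ge3$.** We now use only the deletions in step 2. Put $\tau=3/7$ and
$$g_i(m)=\Pr\big(\mathrm{Bin}(m,\tau)\ge i+1\big).$$
Then $r_i\ge\mathbb E[g_i(H)\mid E_i]$. We have $g_i(m)=0$ for $m\le i$, and for $m\ge i$,
$$\Delta(m):=g_i(m+1)-g_i(m)=\binom mi\tau^{i+1}(1-\tau)^{m-i}.$$
For $m>i$, the ratio $\Delta(m)/\Delta(m-1)$ equals $m(1-\tau)/(m-i)$. So $\Delta$ is nondecreasing up to $m_0=\lfloor7i/3\rfloor$ and decreasing afterwards.

The running averages of a unimodal sequence are unimodal. Hence the minimum of $g_i(m)/(m-i)$ over $i+1\le m\le k+i$ occurs at an endpoint. Therefore
$$g_i(m)\ge(m-i)\min\{\tau^{i+1},\,g_i(k+i)/k\}\qquad(0\le m\le k+i).$$
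By Lemma 7,
$$r_i\ge\rho_i(k):=\frac{k-i}2\min\Big\{\tau^{i+1},\ \frac{g_i(k+i)}k\Big\}.$$

**The range $3\le k\le22$.** Keeping the terms $i=0,1,2$ gives $\sum_ip_ir_i\ge p_0(k)F(k)$, where
$$p_0(k)=\binom{2k}k4^{-k},\qquad F(k)=\rho_0(k)+\frac{k-1}{k+1}\rho_1(k)+\frac{(k-1)(k-2)}{(k+1)(k+2)}\rho_2(k).$$
The function $p_0$ is decreasing, while each $\rho_i$, and hence $F$, is nondecreasing. For $a\le k\le b$, the sum is therefore at least $F(a)p_0(b)$. All numerical entries below are lower bounds.

| $[a,b]$ | $\rho_0(a)$ | $\rho_1(a)$ | $\rho_2(a)$ | $F(a)$ | $p_0(b)$ | $F(a)p_0(b)$ |
|---|---|---|---|---|---|---|
| $[3,3]$ | 0.406 | 0.183 | 0.039 | 0.50 | 0.312 | 0.156 |
| $[4,5]$ | 0.446 | 0.266 | 0.078 | 0.62 | 0.246 | 0.152 |
| $[6,9]$ | 0.482 | 0.364 | 0.157 | 0.79 | 0.185 | 0.146 |
| $[10,16]$ | 0.498 | 0.441 | 0.314 | 1.03 | 0.139 | 0.143 |
| $[17,22]$ | 0.499 | 0.470 | 0.439 | 1.22 | 0.119 | 0.145 |

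Since $0.143>1/7$, inequality (4) holds in this range.

**The range $k\ge23$.** Let $i\le k/4$ and $j=k+i$. The function $g_i$ is nonnegative, and it is concave on the integers $m\ge m_0$. Hence
$$g_i(m)\ge g_i(j)\,\frac{m-m_0}{j-m_0}\qquad(0\le m\le j).$$
Using Lemma 7 and $m_0\le7i/3<j/2$, we obtain
$$r_i\ge g_i(j)\,\frac{j/2-7i/3}{j-7i/3}=g_i(j)\,\frac{3k-11i}{6k-8i}\ge g_i(j)\Big(\frac12-\frac{2i}k\Big).$$

Since $\tau j-i\ge2k/7$ and $j\le5k/4$, Hoeffding's inequality gives $1-g_i(j)\le e^{-32k/245}<0.05$. Thus $r_i\ge0.95\,(\frac12-\frac{2i}k)$. This also holds for $i>k/4$, when the right side is negative.

We have $\sum_ip_i=1/2$. Also $(2i+1)p_i=(k+i)p_i-(k+i+1)p_{i+1}$, with $p_k=0$, so telescoping gives $\sum_i(2i+1)p_i=kp_0$. Using the standard bound $p_0\le1/\sqrt{\pi k}$, we get
$$\sum_ip_ir_i\ge0.95\Big(\frac14-p_0+\frac1{2k}\Big)\ge0.95\Big(\frac14-\frac1{\sqrt{\pi k}}+\frac1{2k}\Big).$$
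The last expression is increasing for $k\ge4$ and exceeds $0.146$ at $k=23$. This proves (4) for all $k$, and completes the proof of Theorem 3. ∎
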